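\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\oN}{\overline{N}}
\newcommand{\cF}{\mathcal{F}}

\title{An elementary determination of the extremal graphs\\ for powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $p$-th power of a path, two vertices are adjacent when they are at most $p$ steps apart on the path. Yuan found the Tur\'an number of this graph, and all its extremal graphs of large order, by combining Simonovits's theorem on symmetric extremal graphs with a stability theorem for paths. We give a short proof of the full result which uses neither of them. It needs only longest paths, the sunflower lemma and edge counting.
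\end{abstract}

\section{Introduction}

For a graph $H$, the Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$, and the $H$-free graphs of this order and size are the \emph{extremal graphs} for $H$. When $H$ is not bipartite, the Erd\H{o}s--Stone--Simonovits theorem gives $\ex(n,H)$ up to an error $o(n^2)$. Exact results usually need much finer tools.

Let $P_k$ be the path with $k$ vertices. Its $p$-th power $P_k^p$ has the same vertices, two of them being adjacent when their distance in $P_k$ is at most $p$. Xiao, Katona, Xiao and Zamora \cite{XKXZ} computed $\ex(n,P_5^2)$ and $\ex(n,P_6^2)$, and conjectured an upper bound on $\ex(n,P_k^2)$ for every $k$. For large $n$, Yuan \cite{Yuan} proved their conjecture and solved the problem for all powers.

If $k\le p$ then $P_k^p$ is a clique and Tur\'an's theorem applies. So throughout the paper we fix $p\ge2$ and $k\ge p+1$, and put
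\[
a=\left\lfloor \frac{k}{p+1}\right\rfloor,\qquad
j=\begin{cases}1&\text{if } k\equiv p \pmod{p+1},\\ 0&\text{otherwise,}\end{cases}
\qquad s=2a+j .
\]
We write $T(n,r)$ for the balanced complete $r$-partite graph of order $n$, $t(n,r)$ for its size, and $\otimes$ for the join of two graphs.

\begin{theorem}[Yuan \cite{Yuan}]\label{main}
For all sufficiently large $n$,\footnote{The arXiv text of \cite{Yuan} has the misprint $n_0t(n_1,p)$ for $n_0n_1+t(n_1,p-1)$. The theorem is quoted with the correct formula in \cite{WG}.}
\[
\ex(n,P_k^p)=\max\{\ex(n_0,P_s)+n_0n_1+t(n_1,p-1):\ n_0+n_1=n\}.
\]
The extremal graphs are exactly the graphs $F\otimes T(n_1,p-1)$, where $(n_0,n_1)$ attains the maximum and $F$ is an extremal graph for $P_s$ of order $n_0$.
\end{theorem}

The proof in \cite{Yuan} starts from Simonovits's theorem on symmetric extremal graphs \cite{Sim74}, in a form stronger than the one stated there. It also uses the extremal theorem for connected graphs without long paths \cite{BGLS,Kop}, the stability theorem of F\"uredi, Kostochka and Verstra\"ete \cite{FKV}, and the Erd\H{o}s--Simonovits bound on the minimum degree of an extremal graph. The proof below uses none of these, and does not use the Erd\H{o}s--Stone theorem or any other stability theorem. The only result we take without proof is the sunflower lemma.

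Two arguments make this possible. First, by looking at a longest power of a path that can still be continued in many ways, we find $p-1$ large classes of vertices with equal neighbourhoods (Claim~\ref{twins}). This replaces Simonovits's theorem. Second, we never determine the structure of their common neighbourhood. We only locate many ends of longest paths in it, and look at the vertices next to these ends (Claims~\ref{ends} and~\ref{centres}). This replaces stability for paths.

The other ideas are known. The framework is Simonovits's progressive induction \cite{Sim68}, and replacing a vertex by a similar one goes back to Zykov \cite{Zykov}. Proposition~\ref{lower} and Lemmas~\ref{insert} and~\ref{edge} are variants of observations in \cite{Yuan}, which we prove afresh. The deletion count in Claim~\ref{count} and the final equality case are close to an argument of Chen, Lu, Sun, Wu and Yuan \cite{CLSWY} for the product of an odd cycle and a tree. Their proof relies on a stability lemma from \cite{Sim74}.

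\section{Preliminary}

\subsection{Notation}
For a vertex $v$ of a graph $G$, let $N(v)$ be its neighbourhood and let $\oN(v)=V(G)\setminus N(v)$. Note that $v\in\oN(v)$. For a vertex set $R$, let $N(R)$ be the set of \emph{common} neighbours of $R$, with $N(\emptyset)=V(G)$. Vertices with the same neighbourhood are \emph{twins}; they are never adjacent. Two sets are \emph{complete} to each other if they are disjoint and all edges between them are present. A \emph{$q$-chain} is a sequence of distinct vertices in which any two terms at most $q$ places apart are adjacent. Thus a $q$-chain with $\ell$ terms is a copy of $P_\ell^q$.

\subsection{Extremal results for paths}

The next lemma is the classical argument of Dirac \cite{Dirac} and of Erd\H{o}s and Gallai \cite{EG}.

\begin{lemma}\label{peel}
Suppose that the longest paths of a graph have $\ell\ge1$ vertices. Then there is a nonempty set $S$ of at most $\ell$ vertices, each of them an end of a longest path, such that at most $(\ell-1)|S|/2$ edges meet $S$.
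\end{lemma}

\begin{proof}
Let $v_1\dots v_\ell$ be a longest path. If one of its ends has degree at most $(\ell-1)/2$, take that end alone. Otherwise both ends have at least $\ell/2$ neighbours, all on the path, so $v_1v_{i+1}$ and $v_iv_\ell$ are edges for some $i$. Then $S=\{v_1,\dots,v_\ell\}$ spans a cycle, or an edge if $\ell=2$. Hence each vertex of $S$ is an end of a longest path inside $S$, and so has no neighbour outside $S$. At most $\binom{\ell}{2}$ edges meet $S$.
\end{proof}

Deleting such sets one after another gives the Erd\H{o}s--Gallai bound
\begin{equation}\label{EG}
\ex(m,P_\ell)\le \frac{\ell-2}{2}\,m\qquad(\ell\ge2).
\end{equation}
The following theorem lists the graphs $F$ of Theorem~\ref{main}. It is not used in the proof.

\begin{theorem}[Faudree and Schelp \cite{FS}, Kopylov \cite{Kop}]
Let $m=b(s-1)+r$ with $0\le r\le s-2$. The extremal graphs for $P_s$ of order $m$ are $bK_{s-1}\cup K_r$ and, when $s$ is even and $r\in\{s/2-1,s/2\}$, also the graphs
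$iK_{s-1}\cup\bigl(K_{s/2-1}\otimes\overline K_{m-i(s-1)-s/2+1}\bigr)$ with $0\le i<b$.
\end{theorem}

\subsection{Sunflowers}

\begin{lemma}[Erd\H{o}s and Rado \cite{ER}]\label{sunflower}
For all $r$ and $M$ there is an integer $\Delta(r,M)$ such that, among any $\Delta(r,M)$ sets of size at most $r$, not necessarily distinct, there are $M$ whose pairwise intersections are all equal.
\end{lemma}

\subsection{The conjectured extremal graphs}

Let $\cF_n$ be the family of graphs $F\otimes K$ of order $n$, where $F$ is $P_s$-free and $K$ is complete $(p-1)$-partite. We call $V(F)$ and the parts of $K$ the $p$ \emph{classes}, and allow them to be empty. Let $g(n)$ be the largest size of a member of $\cF_n$. Then $g(n)$ is the maximum in Theorem~\ref{main}, and the members of size $g(n)$ are the graphs described there.

\begin{proposition}\label{lower}
Every member of $\cF_n$ is $P_k^p$-free.
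\end{proposition}

\begin{proof}
Consider a $p$-chain with $k$ terms in $F\otimes K$. Any $p+1$ consecutive terms form a clique, so at least two of them lie in $F$. Hence successive terms from $F$ are at most $p$ places apart, and the terms from $F$ form a path. The first $a(p+1)$ terms contribute at least $2a$ vertices to this path. If $j=1$, the last $p$ terms contribute at least one more. So $F$ contains $P_s$, a contradiction.
\end{proof}

Adding a vertex to a smallest class of an optimal member of $\cF_{n-1}$ shows that
\begin{equation}\label{inc1}
g(n)-g(n-1)\ge (1-1/p)(n-1).
\end{equation}
Likewise, add $m$ vertices to each class of an optimal member of $\cF_{n-pm}$, and place $\lfloor m/(s-1)\rfloor$ disjoint copies of $K_{s-1}$ on the new vertices of $F$. This gives
\begin{equation}\label{incm}
g(n)-g(n-pm)\ge (p-1)m(n-pm)+\binom p2m^2+\frac{s-2}{2}\,m-s^2 .
\end{equation}

\section{Proof of the main theorem}

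Every copy of $P_k^p$ that we need comes from one of the next two lemmas.

\begin{lemma}\label{insert}
Let $1\le q\le p$, and let $C$ be a $q$-chain with $\ell$ terms in a graph $G$. Let $W_1,\dots,W_{p-q}$ be sets of at least $k$ vertices each, such that $V(C),W_1,\dots,W_{p-q}$ are pairwise complete. Then $G$ contains $P_k^p$ in each of the following cases:
\[
\text{\rm (a) } q=1,\ \ell=s;\qquad \text{\rm (b) } q=2,\ \ell=s+a+1;\qquad \text{\rm (c) } \ell=k.
\]
\end{lemma}

\begin{proof}
Insert a block $w_1\dots w_{p-q}$ of new vertices, with $w_i\in W_i$, in front of $C$ and after every $(q+1)$-th term of $C$. Any $p+1$ consecutive terms of the new sequence consist of one vertex from each $W_i$ and $q+1$ consecutive terms of $C$. So the new sequence is a $p$-chain. In case (c) it has at least $k$ terms. In cases (a) and (b) there are $a+1$ blocks, so it has $\ell+(p-q)(a+1)=a(p+1)+p-1+j\ge k$ terms.
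\end{proof}

\begin{lemma}\label{edge}
Let $s\ge3$, and let $V_1,\dots,V_p$ be pairwise complete sets of at least $k$ vertices each in a graph $G$. Let $x_1\dots x_{s-1}$ be a path in $V_1$, and let $x$ be another vertex of $V_1$. Let $yy'$ be an edge outside $V_1$ such that $\{y,y'\}$ is complete to $\{x,x_1\}\cup V_3\cup\dots\cup V_p$. If $y$ is adjacent to $x_2$, then $G$ contains $P_k^p$.
\end{lemma}

\begin{proof}
Take distinct $b_1,\dots,b_{a-1}\in V_2\setminus\{y,y'\}$. The sequence
\[
x\ y'\ y\ x_1\,x_2\ b_1\ x_3\,x_4\ b_2\ \dots\ x_{s-1},
\]
in which $b_i$ follows $x_{2i}$, is a $2$-chain with $s+a+1$ terms. Apply Lemma~\ref{insert}(b) with $V_3,\dots,V_p$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Put $M=4^kk^3$ and $\phi(n)=\ex(n,P_k^p)-g(n)$. By Proposition~\ref{lower}, $\phi(n)$ is a nonnegative integer. Call $n$ \emph{good} if $\phi(n)\ge\phi(n')$ whenever $n-pM\le n'<n$. We shall prove the following for a suitable $N_0=N_0(k,p)$.
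\begin{equation}\label{goal}
\text{If $n\ge N_0$ is good, every extremal graph of order $n$ lies in a member of $\cF_n$.}
\end{equation}

This is enough. By \eqref{goal} and Proposition~\ref{lower}, the theorem holds for every good $n\ge N_0$, and $\phi(n)=0$ for such $n$. Let $\Phi=\max_{n<N_0}\phi(n)$, and suppose that some $n\ge N_0+pM\Phi$ is not good. Then $\phi(n')>\phi(n)\ge0$ for some $n'\in[n-pM,n)$, so either $n'<N_0$ or $n'$ is not good. Repeating this, we drop below $N_0$ after more than $\Phi$ steps, and $\phi$ increases at each step. This contradicts the definition of $\Phi$. So all large $n$ are good.

Now let $n$ be large and good, and let $G$ be an extremal graph of order $n$. Any $r\le pM$ vertices of $G$ meet at least
\begin{equation}\label{delete}
\ex(n,P_k^p)-\ex(n-r,P_k^p)\ge g(n)-g(n-r)
\end{equation}
edges. Taking $r=1$ and using \eqref{inc1}, we get
\begin{equation}\label{degree}
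|\oN(v)|\le n/p+1\quad\text{for every vertex } v.
\end{equation}
In particular, $|N(R)|\ge n/p-p$ whenever $|R|\le p-1$.

\begin{claim}\label{twins}
There are pairwise complete sets $T_2,\dots,T_p$, each consisting of $M$ twins.
\end{claim}

\begin{proof}
We choose the sets in the order $T_p,\dots,T_2$. Let $2\le q\le p$, suppose that $T_{q+1},\dots,T_p$ have been chosen, and let $R$ consist of one vertex from each of them. We must find $M$ twins in $N(R)$.

In this proof a \emph{chain} is a $q$-chain in $G[N(R)]$, and a \emph{successor} of a chain is a vertex that can be appended to it to give a longer chain. By Lemma~\ref{insert}(c), every chain has fewer than $k$ terms. Define constants $L_1>\dots>L_k$ by
\[
L_k=k,\qquad L_\ell=10L_{\ell+1}^2+\Delta(5L_{\ell+1},M).
\]
By \eqref{degree} we can pick a chain with $q-1$ terms greedily, and it has at least $n/p-p\ge L_{q-1}$ successors. Let $\ell\ge q-1$ be largest such that some chain $C$ with $\ell$ terms has at least $L_\ell$ successors. Put $L=L_{\ell+1}$, so that $L\ge k>p$. Then:
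\begin{quote}
$(*)$ If a chain is longer than $C$, then its last $q$ terms together with $R$ form $p$ vertices with fewer than $2L$ common neighbours.
\end{quote}
Indeed, each common neighbour is a successor of that chain or one of its terms.

Let $U$ be the set of successors of $C$, and let $A$ be the common neighbourhood of $R$ and the last $q-1$ terms of $C$. Then $U\subseteq A\setminus V(C)$ and $|A|\ge n/p-p$. By $(*)$ for the chain $Cu$, every $u\in U$ has fewer than $2L$ neighbours in $A$.

Let $Z$ be the set of vertices of $A\setminus V(C)$ that have a neighbour in $U$. We show that $|Z|<2L$. Take $z\in Z$ and a neighbour $u\in U$ of $z$. Then $Cuz$ is a chain, and the $p$ vertices given by $(*)$ include $u$ and $z$. Their sets $\oN(\cdot)$ cover more than $n-2L$ vertices, and have total size at most $n+p$ by \eqref{degree}. Hence $|\oN(u)\cap\oN(z)|<2L+p<3L$. As $|N(u)\cap A|<2L$, it follows that $|\oN(z)\cap A|<5L$. If $Z$ contained $2L$ vertices, then, since $|U|>10L^2$, some $u\in U$ would be adjacent to all of them, which is impossible.

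Put $A'=A\setminus(Z\cup V(C))$, so that $|A'|\ge n/p-4L$. Every $u\in U$ satisfies $A'\subseteq\oN(u)$, and hence $|\oN(u)\setminus A'|\le 5L$ by \eqref{degree}. Apply Lemma~\ref{sunflower} to the sets $\oN(u)\setminus A'$ with $u\in U\setminus Z$. We obtain a set $T\subseteq U\setminus Z\subseteq A'$ of size $M$ and a set $J\supseteq A'$ such that the sets $\oN(u)$, $u\in T$, all contain $J$ and are pairwise disjoint outside $J$.

Suppose that $w\in\oN(u)\setminus J$ for some $u\in T$. Then $w\ne u$, and $G+uw$ contains a copy $H$ of $P_k^p$ because $G$ is extremal. As $M>2k$, there is $u'\in T\setminus V(H)$ such that $\oN(u')\setminus J$ avoids $V(H)$. The neighbours of $u$ in $H$ lie outside $J$, so they are all adjacent to $u'$. Replacing $u$ by $u'$ gives a copy of $P_k^p$ in $G$, a contradiction. Thus $\oN(u)=J$ for all $u\in T$, and we take $T_q=T$.
\end{proof}

Let $X=N(T_2\cup\dots\cup T_p)$ and $Y=V(G)\setminus X$. Then $|X|\ge n/p-p$, and $G[X]$ is $P_s$-free by Lemma~\ref{insert}(a). For $2\le i\le p$, let $Y_i$ be the set of vertices with no neighbour in $T_i$. Thus $T_i\subseteq Y_i$ and $Y=Y_2\cup\dots\cup Y_p$. Let $\rho$ be the number of vertices lying in more than one $Y_i$. For $S\subseteq X$, let $e_X(S)$ be the number of edges of $G[X]$ meeting $S$, and let $\mu(S)$ be the number of nonadjacent pairs between $S$ and $Y$.

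\begin{claim}\label{count}
If $S\subseteq X$ and $|S|\le M$, then $\mu(S)+\rho|S|\le e_X(S)-\frac{s-2}{2}|S|+s^2$.
\end{claim}

\begin{proof}
Let $m=|S|$, and let $T'$ consist of $m$ vertices from each $T_i$. We count the edges meeting $S\cup T'$. There are $e_X(S)$ of them inside $X$, and $\binom p2m^2$ others inside $S\cup T'$. A vertex of $X\setminus S$ sends $(p-1)m$ edges to $T'$. A vertex of $Y\setminus T'$ sends at most $m$ edges to $S$ and at most $(p-2)m$ to $T'$, and at most $(p-3)m$ to $T'$ if it is counted by $\rho$. The vertices of $T'$ contribute to neither $\rho$ nor $\mu(S)$. So the total is at most
\[
e_X(S)+\binom p2m^2+(p-1)m(n-pm)-\mu(S)-\rho m .
\]
Compare this with \eqref{delete} and \eqref{incm}.
\end{proof}

\begin{claim}\label{ends}
We have $\rho=0$. Moreover, there is a set $X_0\subseteq X$, complete to $Y$, such that $M-3s^2\le|X_0|\le M$ and every vertex of $X_0$ is an end of a $P_{s-1}$ in $G[X]$.
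\end{claim}

\begin{proof}
Starting with $G[X]$, repeatedly delete a set given by Lemma~\ref{peel}. Stop as soon as the set $S$ of deleted vertices has size more than $M-s$; then $|S|\le M$. Let $h$ be the number of vertices deleted at steps when the current graph has no $P_{s-1}$. All other vertices of $S$ are ends of copies of $P_{s-1}$, and $e_X(S)\le\frac{s-2}{2}|S|-\frac h2$. By Claim~\ref{count},
\[
\mu(S)+\rho|S|+h/2\le s^2 .
\]
As $|S|>s^2$, we get $\rho=0$. To obtain $X_0$, discard from $S$ the $h$ vertices above and all vertices with a nonneighbour in $Y$. This removes at most $h+\mu(S)\le2s^2$ vertices.
\end{proof}

So $X,Y_2,\dots,Y_p$ partition $V(G)$. Each $Y_i$ is complete to $X_0$ and to every $T_{i'}$ with $i'\ne i$, so $G[Y_i]$ is $P_s$-free by Lemma~\ref{insert}(a). Let $B$ be the set of vertices of $Y$ that have a neighbour in their own set $Y_i$. If $B=\emptyset$, then \eqref{goal} holds. So assume that $B\neq\emptyset$; in particular $s\ge3$.

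Let $D$ be the set of second vertices $x_2$ of the paths $x_1x_2\dots x_{s-1}$ in $G[X]$ with $x_1\in X_0$. There is no edge between $D$ and $B$. Indeed, if $y\in B\cap Y_i$ were adjacent to such a vertex $x_2$, we could apply Lemma~\ref{edge} with $V_1=X$, $V_2=T_i$, the other sets $T_{i'}$, a neighbour $y'\in Y_i$ of $y$, and any $x\in X_0$ off the path.

Now delete the edges inside the sets $Y_i$, and add all missing edges between different sets among $X,Y_2,\dots,Y_p$. The result belongs to $\cF_n$. By \eqref{EG} we deleted at most $\frac{s-2}{2}|B|$ edges, and we added at least $|D||B|$. Therefore
\begin{equation}\label{final}
g(n)\le e(G)\le g(n)+\Bigl(\frac{s-2}{2}-|D|\Bigr)|B|,
\end{equation}
and so $|D|\le(s-2)/2$.

\begin{claim}\label{centres}
We have $|D|=(s-2)/2$, and $D$ is complete to a set $T_1\subseteq X_0$ with $|T_1|\ge k$.
\end{claim}

\begin{proof}
Every vertex of $X_0$ has a neighbour in $D$, so some $c\in D$ has at least $|X_0|/s$ neighbours in $X_0$. Fix a copy $P$ of $P_{s-1}$ in $G[X]$ with second vertex $c$. A neighbour $u\in X_0\setminus V(P)$ of $c$ can replace the first vertex of $P$. Since $G[X]$ is $P_s$-free, all neighbours of $u$ in $X$ lie on $P$. Hence there is a set $T_1\subseteq X_0\setminus V(P)$ with
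\[
|T_1|\ge 2^{-s}\bigl(|X_0|/s-s\bigr)>2s^2+k
\]
whose vertices all have the same neighbourhood $D'\subseteq V(P)$ in $X$. Claim~\ref{count} with $S=T_1$ gives $0\le\bigl(|D'|-\frac{s-2}{2}\bigr)|T_1|+s^2$, and thus $2|D'|\ge s-2$. Alternating between $T_1$ and $D'$, we find a path on $2|D'|+1\ge s-1$ vertices which starts in $T_1$ and has any prescribed second vertex in $D'$. So $D'\subseteq D$, and $|D|\le(s-2)/2$ forces $D'=D$.
\end{proof}

Hence equality holds throughout \eqref{final}, which has two consequences. First, the only added edges were those between $D$ and $B$, so the sets $Y_1:=X\setminus D,\ Y_2,\dots,Y_p$ are pairwise complete. Second, the sets $Y_2,\dots,Y_p$ contain exactly $\frac{s-2}{2}|B|$ edges in total, so by \eqref{EG} one of them, say $Y_2$, contains $P_{s-1}$. Lemma~\ref{edge} with $V_1=Y_2$ now shows that each of $Y_1,Y_3,\dots,Y_p$ is independent. Finally, the sets $Y_2\cup D,\ T_1,T_3,\dots,T_p$ are pairwise complete, so $G[Y_2\cup D]$ is $P_s$-free by Lemma~\ref{insert}(a). Thus $G$ lies in a member of $\cF_n$ with classes $Y_2\cup D,\ Y_1,Y_3,\dots,Y_p$. This proves \eqref{goal}, and with it the theorem. \qed

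\section{Conclusion}

Claim~\ref{twins} uses only the degree condition \eqref{degree} and the fact that $G$ is a maximal $P_k^p$-free graph. It is also the one place where the sunflower lemma appears. The lemma is iterated in the definition of the constants $L_\ell$, so the lower bound on $n$ that our proof requires is of tower type in $k$. Some lower bound is needed, since the formula fails when $n=k$ is large, as noted in \cite{Yuan}. This leaves the following question.

\medskip

\noindent{\bf Question.} For fixed $p$, does Theorem~\ref{main} hold as soon as $n$ exceeds a polynomial in $k$?

\begin{thebibliography}{99}

\bibitem{BGLS} P. N. Balister, E. Gy\H{o}ri, J. Lehel and R. H. Schelp, Connected graphs without long paths, \emph{Discrete Math.} 308 (2008), 4487--4494.

\bibitem{CLSWY} Y.-H. Chen, Y. Lu, Q. Sun, Q. Wu and L.-T. Yuan, On the Tur\'an number for the Cartesian product of an odd cycle and a tree, arXiv:2610.41286.

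\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FS} R. J. Faudree and R. H. Schelp, Path Ramsey numbers in multicolorings, \emph{J. Combin. Theory Ser. B} 19 (1975), 150--160.

\bibitem{FKV} Z. F\"uredi, A. Kostochka and J. Verstra\"ete, Stability in the Erd\H{o}s--Gallai theorems on cycles and paths, \emph{J. Combin. Theory Ser. B} 121 (2016), 197--228.

\bibitem{Kop} G. N. Kopylov, On maximal paths and cycles in a graph, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

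\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.

\bibitem{WG} Y. Wang and E. Gy\H{o}ri, The maximum number of triangles in graphs without the square of a path, arXiv:2601.09454.

\bibitem{XKXZ} C. Xiao, G. O. H. Katona, J. Xiao and O. Zamora, The Tur\'an number of the square of a path, \emph{Discrete Appl. Math.} 307 (2022), 1--14.

\bibitem{Yuan} L.-T. Yuan, Extremal graphs of the $p$th power of paths, \emph{European J. Combin.} 104 (2022), 103548; arXiv:2003.12701.

\bibitem{Zykov} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
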